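\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition*}{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\f}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\Sk}{\mathscr S}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Sym}{Sym}
\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}

\title[Fixed points with finite Engel sinks]{Fixed points with finite Engel sinks\\ in profinite groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Profinite groups; Engel sink; locally nilpotent; coprime automorphism}
\subjclass[2020]{Primary 20E18, 20E36; Secondary 20F19, 20F45}

\begin{abstract}
Let $\f$ be a coprime automorphism of prime order of a profinite group $G$. Khukhro and Shumyatsky proved that $G$ has an open locally nilpotent subgroup if the fixed points of $\f$ have finite right Engel sinks, and an open pronilpotent-by-nilpotent subgroup if they have finite left Engel sinks. We obtain both theorems from one elementary compactness lemma and classical results of Baer, Thompson, and Higman. In the first theorem one must also pass from pronilpotency to local nilpotency. For this known step we give a short proof directly from Zelmanov's theorem on Lie algebras.
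\end{abstract}
\maketitle

\section{Introduction}

A continuous automorphism $\f$ of prime order $p$ of a profinite group $G$ is called \textit{coprime} if no finite continuous quotient of $G$ has order divisible by $p$. Conditions on the fixed-point subgroup $C_G(\f)$ then tend to have strong consequences for $G$. The model case is $C_G(\f)=1$, where the theorems of Thompson \cite{tho} and Higman \cite{hig} make $G$ nilpotent, of class not exceeding the value $h(p)$ of Higman's function.

Write $[y,{}_nx]$ for the left-normed commutator $[y,x,\dots,x]$ with $n$ entries $x$. An element $g\in G$ is \textit{right Engel} if for each $x\in G$ we have $[g,{}_nx]=1$ for some $n$, and \textit{left Engel} if the same holds for $[x,{}_ng]$. Acciarri, Khukhro, and Shumyatsky established the following.

\begin{theorem}[\cite{aks}]\label{t-aks}
A profinite group is locally nilpotent if it has a coprime automorphism of prime order whose fixed points are all right Engel.
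\end{theorem}

The Engel conditions can be relaxed by allowing the commutators to end up in a small set.

\begin{definition*}
A subset $S$ of a group $G$ is a \textit{right Engel sink} of $g\in G$ if, for each $x\in G$, it contains $[g,{}_nx]$ for all but finitely many $n$. A \textit{left Engel sink} is defined in the same way using $[x,{}_ng]$.
\end{definition*}

Our purpose is to give a simpler proof of the main theorem of Khukhro and Shumyatsky \cite{ks}.

\begin{theorem}[\cite{ks}]\label{t-r}
Let $\f$ be a coprime automorphism of prime order of a profinite group $G$. If each element of $C_G(\f)$ has a finite right Engel sink in $G$, then some open subgroup of $G$ is locally nilpotent.
\end{theorem}

Besides Theorem~\ref{t-aks}, the proof in \cite{ks} uses the Acciarri--Shumyatsky form of Neumann's $BFC$-theorem \cite{as}, a reduction to metabelian groups, two Baire category arguments, and a quantitative theorem on finite groups from \cite{ks-fin}. We replace all of these by Lemma~\ref{l-main}, whose proof uses only compactness. The same lemma gives the companion result on left sinks.

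\begin{theorem}[\cite{ks}]\label{t-l}
Let $\f$ be a coprime automorphism of prime order $p$ of a profinite group $G$. If each element of $C_G(\f)$ has a finite left Engel sink in $G$, then some open subgroup $H$ of $G$ has a closed normal pronilpotent subgroup with nilpotent quotient of class at most $h(p)$.
\end{theorem}

The original proof of Theorem~\ref{t-l} relies on the structure theorem of \cite{ks-comp}, on Turull's bound for the Fitting height \cite{tur}, and, through \cite{wc}, on the classification of finite simple groups. None of these is needed here.

Two observations behind Lemma~\ref{l-main} come from \cite{ks}. An open normal subgroup $N$ that avoids the nontrivial elements of a sink of $g$ makes $g$ an Engel element of $N\langle g\rangle$, so that Baer's theorem applies. Also, the size of a sink cannot drop under a small perturbation of $g$ (see also \cite{ks-comp}). The new point is that a single $N$ can be made to serve a whole coset $c\,C_N(\f)$. This coset generates the fixed-point subgroup of $N\langle c\rangle$, so no further reduction is required.

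The lemma is proved in \S\,\ref{s-p}, and Theorems~\ref{t-r} and~\ref{t-l} are deduced in \S\,\ref{s-r} and \S\,\ref{s-l}. A reader willing to quote Theorem~\ref{t-aks}, as is done in \cite{ks}, can stop there. So as not to leave part of the work inside that citation, we give a new proof of it in \S\,\ref{s-e}. Like the proof in \cite{aks} and its recent extension by Machado and Shumyatsky \cite{ms}, ours rests on Zelmanov's theorem \cite{ze}. It dispenses with their other main tools: $p$-adic analytic groups, Gruenberg's theorem on linear groups, the Bahturin--Zaicev theorem, and the Burns--Medvedev theorem.

\section{Preliminaries}\label{s-p}

For profinite groups, subgroups are closed, homomorphisms are continuous, and generation is topological; see \cite{rz}. From now on a coprime automorphism of order $p$ is allowed to act trivially, so that the hypotheses pass to invariant subgroups and quotients. The $\f$-invariant open normal subgroups form a base of neighbourhoods of $1$. If $\f$ is coprime and $N$ is a $\f$-invariant normal subgroup, then, as is well known,
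\begin{equation}\label{e-cover}
C_{G/N}(\f)=C_G(\f)N/N.
\end{equation}
We use two classical theorems.

\begin{theorem}[{Baer; see \cite[12.3.7]{rob}}]\label{t-b}
In a finite group $Q$, the right Engel elements lie in the hypercentre $Z_\infty(Q)$, and the left Engel elements lie in the Fitting subgroup $F(Q)$.
\end{theorem}

\begin{theorem}[Thompson \cite{tho}, Higman \cite{hig}]\label{t-th}
Let $p$ be a prime. A finite group or a Lie ring having an automorphism $\f$ with $\f^p=1$ and no nontrivial fixed points is nilpotent of class at most $h(p)$, where $h(p)$ depends only on $p$.
\end{theorem}

The following lemma contains all the work on sinks.

\begin{lemma}\label{l-main}
Let $\f$ be an automorphism of finite order of a profinite group $G$ whose fixed points have finite right (respectively, left) Engel sinks. Then $G$ has a $\f$-invariant open subgroup $H$ such that, in every finite quotient of $H$, the image of $C_H(\f)$ is generated by right (respectively, left) Engel elements of that quotient.
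\end{lemma}

\begin{proof}
Put $e_n(g,x)=[g,{}_nx]$ in the right case and $e_n(g,x)=[x,{}_ng]$ in the left case, for $n\geq 1$. The words ``sink'' and ``Engel'' refer to the chosen side. Let $C=C_G(\f)$. The letters $M$, $N$ denote $\f$-invariant open normal subgroups of $G$.

Let $\Sk(g,N)$ be the smallest sink of $gN$ in the finite group $G/N$. It consists of the elements that occur infinitely often in the sequence $e_n(g,x)N$ for at least one $x\in G$. It contains $1$, as we see by taking $x=1$. Epimorphisms take sinks to sinks, and therefore
\begin{itemize}
\item[(a)] every sink of $g$ in $G$ has at least $|\Sk(g,N)|$ elements;
\item[(b)] if $M\leq N$, then the image of $\Sk(g,M)$ in $G/N$ contains $\Sk(g,N)$.
\end{itemize}

Suppose that the lemma is false. We claim that for any $c\in C$ and any $N$ there are $c'\in c(C\cap N)$ and $M\leq N$ such that
\begin{equation}\label{e-grow}
|\Sk(c',M)|>|\Sk(c,N)|.
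\end{equation}
The subgroup $H=N\langle c\rangle$ is open and $\f$-invariant, and $C_H(\f)=\langle c\rangle(C\cap N)$ is generated by the coset $c(C\cap N)$. By our supposition, some element $c'$ of this coset fails to be Engel in some finite quotient of $H$. We may take this quotient to be $H/M$ with $M\leq N$. Thus there is $x\in H$ with $e_n(c',x)\notin M$ for all $n$. All these commutators lie in $N$, because $H/N$ is cyclic. Hence $\Sk(c',M)$ contains a nontrivial element of $N/M$, as well as $1$. So the map $G/M\to G/N$ is not injective on $\Sk(c',M)$, while by (b) the image of this set contains $\Sk(c',N)=\Sk(c,N)$. This proves \eqref{e-grow}.

Starting from $c_1=1$ and $N_1=G$, repeated use of the claim gives a descending chain of closed cosets $c_i(C\cap N_i)$ with $|\Sk(c_i,N_i)|\geq i$. By compactness they have a common element $c\in C$. Then $|\Sk(c,N_i)|\geq i$ for every $i$, so by (a) the fixed point $c$ has no finite sink. This is a contradiction.
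\end{proof}

\section{Right Engel sinks}\label{s-r}

\begin{proof}[Proof of Theorem~\ref{t-r}]
Take $H$ from the right-hand case of Lemma~\ref{l-main}, and let $Q$ be the quotient of $H$ by any $\f$-invariant open normal subgroup. By \eqref{e-cover} and Theorem~\ref{t-b} we have $C_Q(\f)\leq Z_\infty(Q)$. By \eqref{e-cover} again, $\f$ has no nontrivial fixed points in $Q/Z_\infty(Q)$. This group is nilpotent by Theorem~\ref{t-th}, and hence so is $Q$. Thus $H$ is pronilpotent.

For $c\in C_H(\f)$ and $x\in H$, the sequence $[c,{}_nx]$ therefore converges to $1$. It takes only finitely many values, since $c$ has a finite right Engel sink, so it is eventually equal to $1$. Hence $C_H(\f)$ consists of right Engel elements of $H$. By the pronilpotent case of Theorem~\ref{t-aks}, which is Proposition~\ref{p-ln} below, $H$ is locally nilpotent.
\end{proof}

\section{Left Engel sinks}\label{s-l}

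\begin{proof}[Proof of Theorem~\ref{t-l}]
Take $H$ from the left-hand case of Lemma~\ref{l-main}, and let $Q$ be the quotient of $H$ by any $\f$-invariant open normal subgroup. This time \eqref{e-cover} and Theorem~\ref{t-b} give $C_Q(\f)\leq F(Q)$, so $\f$ has no nontrivial fixed points in $Q/F(Q)$. By Theorem~\ref{t-th} we have $\g_{h(p)+1}(Q)\leq F(Q)$. Thus $\g_{h(p)+1}(H)$ has nilpotent image in every such $Q$, and so it is pronilpotent.
\end{proof}

\section{Right Engel fixed points}\label{s-e}

This section is independent of Lemma~\ref{l-main}. We prove the following.

\begin{proposition}\label{p-ln}
Let $G$ be a pronilpotent group with a coprime automorphism $\f$ of prime order $p$. If all elements of $C_G(\f)$ are right Engel in $G$, then $G$ is locally nilpotent.
\end{proposition}

This gives all of Theorem~\ref{t-aks}. Indeed, as noted in \cite{aks}, a group satisfying the hypotheses of that theorem is pronilpotent, by the argument with Theorems~\ref{t-b} and~\ref{t-th} used in \S\,\ref{s-r}.

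\begin{theorem}[{Zelmanov \cite[Theorem~1.1]{ze}}]\label{t-z}
Let $L$ be a Lie algebra over a field, generated by a finite set. If $L$ satisfies a nontrivial polynomial identity, and the generators and all commutators in them are ad-nilpotent, then $L$ is nilpotent.
\end{theorem}

\begin{remark}\label{r-z}
It is a standard consequence that a $d$-generator Lie algebra satisfying the identity $[a,{}_nb]=0$ is nilpotent of class bounded in terms of $d$ and $n$, whatever the field. Otherwise an ultraproduct of such algebras would contain a non-nilpotent $d$-generator Lie algebra with the same identity, contrary to Theorem~\ref{t-z}.
\end{remark}

For a $d$-generator profinite group $G$ write $\g_i=\g_i(G)$. For a prime $q$ let
$$
L=L^{(q)}=\bigoplus_{i\geq 1}L_i,\qquad L_i=\g_i/\g_i^q\g_{i+1},
$$
with Lie product induced by group commutators. This is a graded Lie algebra over $\F_q$, generated by $d$ elements of $L_1$, and $\g_r(L)=\bigoplus_{i\geq r}L_i$. When $g$ is given as an element of $\g_i$, we write $\bar g$ for its image in $L_i$, which may be zero.

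We need a way to turn group relations into multilinear relations in $L$. The technique is classical and goes back to Magnus and Higman; for coset identities compare \cite{wz}. Let $W$ be the abstract free group on $t,y_1,\dots,y_k,s$, and let $A$ be the normal closure of $t$ in $W$. Take the free associative unital ring on $T,Y_1,\dots,Y_k$, and set equal to zero every monomial with a repeated letter or with $T$ in a position other than the first. The assignment
$$
t\mapsto 1+T,\qquad y_i\mapsto 1+Y_i,\qquad s\mapsto 1
$$
defines a homomorphism $\mu$ from $W$ to the group of units of the resulting ring. It is trivial on $\g_{k+2}(W)$, since all monomials of degree $k+2$ vanish. For $w\in A$ we have $\mu(w)=1+T\theta(w)$ for a unique element $\theta(w)$ of the unital subring generated by the $Y_i$. The map $\theta$ is a homomorphism from $A$ to the additive group of this subring, and
\begin{equation}\label{e-theta}
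\theta(t)=1,\qquad \theta(w^f)=\theta(w)\mu(f),\qquad \theta([w,f])=\theta(w)(\mu(f)-1)
\end{equation}
for $f\in\langle y_1,\dots,y_k,s\rangle$. For $\sigma\in\Sym(k)$ let $\alpha_\sigma(w)$ be the coefficient of $Y_{\sigma(1)}\cdots Y_{\sigma(k)}$ in $\theta(w)$.

\begin{lemma}\label{l-lin}
Let $w=w(t,y_1,\dots,y_k,s)\in A$, let $g_i\in\g_{m_i}$ for $0\leq i\leq k$, and let $g\in G$. If $w(g_0,g_1^{\varepsilon_1},\dots,g_k^{\varepsilon_k},g)=1$ for all $\varepsilon_1,\dots,\varepsilon_k\in\{0,1\}$, then
$$
\sum_{\sigma\in\Sym(k)}\alpha_\sigma(w)\,[\bar g_0,\bar g_{\sigma(1)},\dots,\bar g_{\sigma(k)}]=0 .
$$
\end{lemma}

\begin{proof}
Let $\delta_i$ be the endomorphism of $W$ that sends $y_i$ to $1$ and fixes the other generators. Replacing $w$ by $w\,\delta_i(w)^{-1}$ preserves the hypothesis. It also preserves every $\alpha_\sigma(w)$, because $\theta(\delta_i(w))$ does not involve $Y_i$. The $\delta_i$ are commuting idempotents, so after doing this for $i=1,\dots,k$ we may assume that $\delta_i(w)=1$ for all $i$.

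Put $m=m_0+\dots+m_k$. Modulo $\g_{m+1}(W)$, the word $w$ is uniquely an ordered product of powers of basic commutators \cite[Theorem~11.2.4]{hall}. Sending a generator to $1$ deletes the factors that involve it and leaves the others unchanged. By uniqueness, each factor with nonzero exponent involves all of $t,y_1,\dots,y_k$. At $(g_0,\dots,g_k,g)$, the factors of weight greater than $k+1$ therefore take values in $\g_{m+1}$. The factors of weight $k+1$ define an element $\lambda$ of the free Lie ring that is multilinear in $t,y_1,\dots,y_k$, and the hypothesis gives $\lambda(\bar g_0,\dots,\bar g_k)=0$.

By the Jacobi identity, $\lambda=\sum_\sigma\beta_\sigma[t,y_{\sigma(1)},\dots,y_{\sigma(k)}]$ for some integers $\beta_\sigma$. Hence
$$
w\equiv\prod_\sigma[t,y_{\sigma(1)},\dots,y_{\sigma(k)}]^{\beta_\sigma}\pmod{\g_{k+2}(W)}.
$$
Applying $\theta$ and using \eqref{e-theta}, we find that $\beta_\sigma=\alpha_\sigma(w)$.
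\end{proof}

In the proof below, the choice of the set $X$, the use of $q$-th powers of derivations, and the separate treatment of large primes are taken from \cite{aks}. The shortcut is to verify both hypotheses of Theorem~\ref{t-z} by means of the ideal generated by $X$ in the Lie algebra of the lower central series. Nilpotency of the group can then be read off directly.

\begin{proof}[Proof of Proposition~\ref{p-ln}]
Every finite subset of $G$ lies in a finitely generated $\f$-invariant subgroup. So we assume that $G$ is $d$-generated and prove that it is nilpotent. It suffices to show that the algebras $L=L^{(q)}$ are nilpotent of class bounded independently of $q$. For then, for some $r$, the abelian profinite group $\g_r/\g_{r+1}$ has no quotient of prime order. Thus $\g_r=\g_{r+1}$, and $\g_r=1$ by pronilpotency. As $L^{(p)}=0$, we consider only $q\neq p$.

Put $h=h(p)$. Subgroups of the finitely generated abelian profinite group $\g_i/\g_{i+1}$ are finitely generated. By \eqref{e-cover}, for each $i\leq h+1$ there is a finite set $X_i\subseteq C_G(\f)\cap\g_i$ whose image generates $C_{\g_i/\g_{i+1}}(\f)$, and hence spans $C_{L_i}(\f)$ for every $q$. Let $X$ be the union of the $X_i$. Let $I$ be the ideal of $L$ generated by the elements $\bar c\in L_i$ with $c\in X_i$, $i\leq h+1$.

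The $\f$-invariant ideal $I+\g_{h+2}(L)$ contains $C_L(\f)$. Since $q\neq p$, there are no nonzero fixed points in the quotient by this ideal, and Theorem~\ref{t-th} gives $L_{h+1}\subseteq I+\g_{h+2}(L)$. The ideal $I$ is graded, so $L_{h+1}\subseteq I$, and therefore
\begin{equation}\label{e-I}
\g_{h+1}(L)\subseteq I.
\end{equation}

\medskip
\textit{Step 1: every homogeneous element $\bar x$ of $L$ is ad-nilpotent.}
The ideal $I$ is spanned by the commutators $[\bar c,\bar u_1,\dots,\bar u_l]$ with $l\geq 0$, $c\in X$, and $u_j\in G$. Fix one of them. Conjugates of $c$ are right Engel, so there is $n\geq 1$ such that $[c^u,{}_nx]=1$ for all the $2^l$ elements $u=u_1^{\varepsilon_1}\cdots u_l^{\varepsilon_l}$ with $\varepsilon_j\in\{0,1\}$. Apply Lemma~\ref{l-lin} to the elements $c,u_1,\dots,u_l,x,\dots,x$ and the word
$$
w=[t^{y_1\cdots y_l},y_{l+1},\dots,y_{l+n}].
$$
Here $\theta(w)=(1+Y_1)\cdots(1+Y_l)Y_{l+1}\cdots Y_{l+n}$, so we obtain
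$$
[\bar c,\bar u_1,\dots,\bar u_l,{}_n\bar x]=0.
$$
Thus each element of $I$ is annihilated by a power of $\ad\bar x$. By \eqref{e-I}, the same holds for each element of $L$. Choose $j$ such that $(\ad\bar x)^{q^j}$ annihilates the $d$ generators of $L$. In characteristic $q$ this map is a derivation, so it is zero.

\medskip
\textit{Step 2: $L$ satisfies a polynomial identity.}
The closed sets $\{x\in G\mid [c,{}_nx]=1\text{ for all }c\in X\}$, $n\geq 1$, cover $G$. By the Baire category theorem, there are $n\geq 1$, an element $g\in G$, and an open normal subgroup $N$ such that
$$
[c,{}_n\,gy]=1\qquad\text{for all }c\in X,\ y\in N.
$$
These data do not depend on $q$. Let $K$ be the sum over all $i$ of the images of $N\cap\g_i$ in $L_i$; it is an ideal of $L$. Apply Lemma~\ref{l-lin} to the word $w=[t,{}_n\,sy_1\cdots y_n]$, with $g_0\in X$ and $g_1,\dots,g_n\in N$. Here $\theta(w)=((1+Y_1)\cdots(1+Y_n)-1)^n$, so all the $\alpha_\sigma(w)$ are equal to $1$. By multilinearity, each generator $a=\bar c$ of $I$ satisfies
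\begin{equation}\label{e-pi}
\sum_{\sigma\in\Sym(n)}[a,b_{\sigma(1)},\dots,b_{\sigma(n)}]=0\qquad\text{for all }b_1,\dots,b_n\in K.
\end{equation}
The elements $a\in L$ with this property form an ideal. To see this, take the commutator of \eqref{e-pi} with an element of $L$, and use the Leibniz rule and the fact that $K$ is an ideal. Hence \eqref{e-pi} holds for all $a\in I$.

Since $G/N$ is nilpotent, $\g_r\leq N$ for some $r>h$, and then $\g_r(L)\subseteq I\cap K$. Substituting left-normed commutators of weight $r$ in pairwise disjoint sets of variables for $a,b_1,\dots,b_n$ in \eqref{e-pi}, we obtain an identity of $L$. It is nontrivial: in its associative expansion, the monomial that lists the variables in the order in which they appear in $a,b_1,\dots,b_n$ has coefficient $1$.

\medskip
\textit{Step 3: a bound independent of $q$.}
By Steps 1 and 2 and Theorem~\ref{t-z}, every $L^{(q)}$ is nilpotent. All but finitely many primes $q$ exceed $n$ and do not divide $|G:N|$. For such $q$ we have $K=L$, because $x^{|G:N|}\in N\cap\g_i$ for all $x\in\g_i$. Putting $b_1=\dots=b_n=b$ in \eqref{e-pi} and dividing by $n!$ gives $[a,{}_nb]=0$ for all $a\in I$ and $b\in L$. By \eqref{e-I}, $L$ satisfies the identity $[a,{}_{h+n}b]=0$. By Remark~\ref{r-z}, its class is bounded in terms of $d$ and $h+n$. The classes of all the $L^{(q)}$ are therefore bounded, as required.
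\end{proof}

\end{document}
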